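# Preservers of permanental rank without bijectivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guterman and Spiridonov classified the bijective linear maps on square matrices that preserve permanental rank at most $k$. We classify all additive maps with this property, for every $k$, between rectangular matrix spaces over arbitrary fields of characteristic different from two. It suffices to impose the condition on matrices of permanental rank exactly $k$. We also prove that if $2\le k<n$ and $|F|>k$, then every linear map on $M_n(F)$ that preserves permanental rank exactly $k$ is automatically bijective and of standard form.

## 1. Introduction

Throughout, $F$ and $K$ are fields of characteristic different from $2$. The *permanental rank* $\operatorname{prk}A$ of a matrix $A$ is the largest size of a square submatrix with nonzero permanent [Y]. In any matrix space, $\Lambda^k$ and $\Lambda^{\le k}$ denote the sets of matrices of permanental rank exactly $k$ and at most $k$.

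### Previous results

Let $n\ge3$ and $1\le k<n$. Guterman and Spiridonov [GS] proved that a linear map $T:M_n(F)\to M_n(F)$ is a composition of permutations and nonzero rescalings of rows and columns, and possibly transposition, under any one of these hypotheses:

- $T$ is bijective and $T(\Lambda^{\le k})\subseteq\Lambda^{\le k}$;
- $T(\Lambda^{\le k})=\Lambda^{\le k}$, which forces bijectivity;
- $F$ is infinite, $T$ is bijective and $T(\Lambda^k)\subseteq\Lambda^k$.

Their proof lets $T$ permute the subspaces of $\Lambda^{\le k}$ of maximal dimension, which were determined in [GMS]. It therefore depends on bijectivity.

Recently Guterman, Kuzma and Ovchinnikov [GKO] treated additive maps on $M_n(F)$ in the case $k=1$. They showed that if $T(\Lambda^1)\subseteq\Lambda^1$, then either $T$ is monomial in the sense defined below, or its image lies in a row, a column or a $2\times2$ block. If $T$ is also surjective, or preserves $\Lambda^1$ in both directions, then it is standard. They also gave examples of nonstandard maps into a $2\times2$ block.

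For ordinary rank, linear preservers that are not assumed bijective were studied by Loewy [L] (rank at most $k$, algebraically closed fields) and Beasley [B] (rank exactly $k$, complex matrices). To our knowledge, no permanental counterpart was known for $k\ge2$.

### New results

Call a matrix *column-sparse* if each of its columns has at most one nonzero entry. Call $T:M_{m,n}(F)\to M_{p,q}(K)$ **monomial** if
$$T(A)=PA^\sigma Q^\top\ \text{ for all }A,\qquad\text{or}\qquad T(A)=(PA^\sigma Q^\top)^\top\ \text{ for all }A,$$
where $\sigma:F\to K$ is a field embedding applied entrywise, and $P,Q$ are column-sparse matrices over $K$ of the appropriate sizes. Such a map may delete rows, or merge several rows into a linear combination of them, and likewise for columns.

A monomial map is **standard** if each of $P,Q$ has linearly independent columns. Standard maps preserve permanental rank. The standard linear maps on $M_n(F)$ are exactly the maps found in [GS].

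**Theorem 1.** *Let $1\le k<\min(m,n)$, let $p,q$ be arbitrary, and let $T:M_{m,n}(F)\to M_{p,q}(K)$ be additive. The following are equivalent.*

(a) $T(\Lambda^k)\subseteq\Lambda^{\le k}$.

(b) $T(\Lambda^{\le k})\subseteq\Lambda^{\le k}$.

(c) *At least one of the following holds:*

- (i) *the image of $T$ is contained in $\Lambda^{\le k}$;*
- (ii) *$T$ is monomial;*
- (iii) *$k=1$ and $T=\iota\circ O\circ T'$, where $T':M_{m,n}(F)\to M_2(K)$ is monomial, $O$ is a linear automorphism of $M_2(K)$ preserving the quadratic form $\operatorname{per}$, and $\iota:M_2(K)\to M_{p,q}(K)$ is a standard linear map.*

For maps preserving the exact rank, the degenerate alternative (i) can often be excluded.

**Theorem 2.** *Let $2\le k<\min(m,n)$, and let $T:M_{m,n}(F)\to M_{p,q}(K)$ be additive with $T(\Lambda^k)\subseteq\Lambda^k$. Then $T$ is standard in each of the following cases.*

(a) *The image of $T$ is not contained in $\Lambda^{\le k}$.*

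(b) *$K=F$, $T$ is linear, $|F|>k$, and $\max(p,q)\le2\max(m,n)-3$.*

In the setting of [GS] and [GKO] we obtain the following.

**Corollary 3.** *Let $n\ge3$ and $1\le k<n$. An additive map $T:M_n(F)\to M_n(F)$ is standard in each of the following cases.*

1. *$T$ is surjective and $T(\Lambda^k)\subseteq\Lambda^{\le k}$.*
2. *For all $A$, we have $A\in\Lambda^k$ if and only if $T(A)\in\Lambda^k$.*
3. *$T$ is linear, $k\ge2$, $|F|>k$ and $T(\Lambda^k)\subseteq\Lambda^k$.*

Theorem 1 removes bijectivity, linearity and the restriction to square matrices of equal size from the main theorem of [GS]. Part 1 of the corollary extends their exact-rank theorem to all finite fields of odd characteristic, and part 3 removes bijectivity from it for $k\ge2$. Parts 1 and 2 extend the corresponding theorem of [GKO] from $k=1$ to every $k$.

We do not know whether the hypothesis $|F|>k$ in Theorem 2(b) is necessary. Section 7 shows that $k\ge2$, linearity and some bound on $p,q$ are necessary.

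The main idea is that a preserver respects all $(k+1)$-fold products in a commutative algebra that encodes permanents. The only outside result we use is the following case of Alon's Combinatorial Nullstellensatz [A].

**(CN)** *Let $f$ be a polynomial in $N$ variables over a field of characteristic different from $2$. If some monomial of maximal total degree occurring in $f$ has all exponents at most $2$, then $f$ does not vanish identically on $\{0,1,-1\}^N$.*

## 2. The square-free algebra

We use the familiar encoding of permanents by commuting variables of square zero. Let
$$R=R_{p,q}(K)=K[x_1,\dots,x_p,y_1,\dots,y_q]/(x_i^2,\ y_j^2).$$
This algebra is bigraded and has the basis $x_Iy_J$, where $x_I=\prod_{i\in I}x_i$ and $y_J=\prod_{j\in J}y_j$. We write $[r]=\{1,\dots,r\}$.

Identify $X\in M_{p,q}(K)$ with $\sum X_{ij}x_iy_j$, so that the matrix unit $E_{ij}$ is $x_iy_j$. Regard the $i$-th row of $X$ as the linear form $X_i=\sum_jX_{ij}y_j$. **From now on, products of matrices are taken in $R$**, except in the expression $PA^\sigma Q^\top$.

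Put $\varepsilon(X)=\prod_{i,j}(1+X_{ij}x_iy_j)$. Its component of bidegree $(s,s)$ is
$$X^{[s]}=\sum_{|I|=|J|=s}\operatorname{per}X[I|J]\;x_Iy_J .$$
By Laplace expansion, $\operatorname{prk}X<s$ if and only if $X^{[s]}=0$. Since $\varepsilon(X+Y)=\varepsilon(X)\varepsilon(Y)$, we have
$$(X+Y)^{[s]}=\sum_{a=0}^sX^{[s-a]}Y^{[a]}.\tag{1}$$
Inclusion–exclusion then gives, for matrices $Z_1,\dots,Z_s$,
$$Z_1\cdots Z_s=\sum_{S\subseteq[s]}(-1)^{s-|S|}\Big(\sum_{t\in S}Z_t\Big)^{[s]}.\tag{2}$$

**Proof of (c)⇒(b)⇒(a) in Theorem 1.** It suffices to show that monomial maps do not increase permanental rank, since the maps $O$ and $\iota$ in (iii) preserve it.

Up to transposition, a monomial map is $T(A)=\sum\sigma(a_{ij})u_iv_j$, where each $u_i$ is a multiple of an $x$-variable and each $v_j$ is a multiple of a $y$-variable. As $u_i^2=v_j^2=0$, the embedding $\sigma$ extends to a ring homomorphism $\theta:R_{m,n}(F)\to R_{p,q}(K)$ with $x_i\mapsto u_i$ and $y_j\mapsto v_j$. Then
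$$\varepsilon(T(A))=\prod_{i,j}\big(1+\sigma(a_{ij})u_iv_j\big)=\theta(\varepsilon(A)).$$
Hence $T(A)^{[s]}=\theta(A^{[s]})$ for every $s$. ∎

**Lemma 4 (cancellation).** *Let $g\in R$ have bidegree $(a,b)$, where $a,b\le d\le\min(p,q)$. If $gx_Iy_J=0$ for all $I,J\subseteq[d]$ with $|I|=d-a$ and $|J|=d-b$, then $g=0$.*

*Proof.* If $x_{I'}y_{J'}$ occurs in $g$, choose $I$ disjoint from $I'$ and $J$ disjoint from $J'$. Then $x_{I\cup I'}y_{J\cup J'}$ occurs in $gx_Iy_J$ with the same coefficient. ∎

**Lemma 5.**

(a) *If $u,v$ are nonzero linear forms in the $y_j$ and $uv=0$, then they have the same support, of size at most $2$.*

(b) *If $g\in R$ is a nonzero form of degree $s$ in the $y_j$, and $U$ is a space of linear forms in the $y_j$ with $\dim U>s$, then $gU\ne0$.*

(c) *Let $V\subseteq M_{p,q}(K)$ be a subspace with $\dim V\ge3$ and $XY=0$ for all $X,Y\in V$. Then $V$ is supported in one row or in one column.*

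*Proof.* (a) The coefficients satisfy $u_jv_l+u_lv_j=0$ for $j\ne l$. If $u_j\ne0=v_j$, this gives $v=0$. So the supports agree. On the common support, any two of the nonzero ratios $v_j/u_j$ are negatives of each other. This is impossible for three ratios.

(b) Represent $g$ by a square-free polynomial with lexicographic leading monomial $y_J$. The nonzero elements of $U$ have $\dim U$ different leading variables. So some $u\in U$ has leading variable $y_j$ with $j\notin J$. The leading monomial $y_Jy_j$ of the polynomial $gu$ is square-free, so it survives in $R$.

(c) The equation $XY=0$ says that $X_iY_r+X_rY_i=0$ for $i\ne r$. Choose $X\in V$ with at least three nonzero entries. If $X$ lies in row $i$, then (a) gives $Y_r=0$ for all $r\ne i$ and all $Y\in V$. The same argument applies if $X$ lies in a column.

Otherwise, apply (a) to the rows and to the columns of $X$, using $X^2=0$. The support of $X$ is then a full $2\times2$ block. This block has permanent zero, hence nonzero determinant. For $Y\in V$, a row of $Y$ outside the block annihilates two independent rows of $X$, so it is zero by (b). The same holds for columns.

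Thus $V$ lies in the block. It is totally isotropic for the nondegenerate quadratic form $\operatorname{per}$ on this four-dimensional space. Hence $\dim V\le2$, a contradiction. ∎

## 3. A substitute for Zariski density

Over infinite fields, [GS] passes from $\Lambda^k$ to $\Lambda^{\le k}$ by Zariski density. We use a degree bound instead. It applies to additive maps and to all our fields, including $\mathbb F_3$.

**Lemma 6.** *Let $\Omega$ be a field, let $1\le r<n$, and let $Z=(z_{ij})$ be an $r\times n$ matrix of variables. Put $\mathcal B=\Omega[Z]/(z_{ij}^3)$. If a nonzero homogeneous element $g\in\mathcal B$ is annihilated by every $r\times r$ subpermanent of $Z$, then $\deg g\ge n+1$.*

*Proof.* We use induction on $r$. If $r=1$, then $g$ is a scalar multiple of $\prod_jz_{1j}^2$, which has degree $2n$.

Let $r\ge2$. The subpermanents are homogeneous in each row, so we may assume that $g$ is too. If $g$ has degree at least $n-r+1$ in every row, then
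$$\deg g\ge r(n-r+1)\ge2(n-1)\ge n+1.$$
So suppose that $g$ has degree $e\le n-r$ in some row, say the first.

Choose a monomial of $g$, and a set $C$ of exactly $e$ columns containing all first-row variables of this monomial. Write $g=\sum_\mu\mu g_\mu$. Here $\mu$ runs over the nonzero monomials in the variables of the columns in $C$, and $g_\mu$ involves only the other columns.

Let $\mu$ be the $C$-part of the chosen monomial. Then $g_\mu$ is nonzero and homogeneous of degree at most $\deg g-e$. It involves no first-row variable, because $\mu$ already has degree $e$ in that row.

Let $J$ be a set of $r$ columns disjoint from $C$. Taking the coefficient of $\mu$ in $g\operatorname{per}Z[[r]|J]=0$ gives $g_\mu\operatorname{per}Z[[r]|J]=0$. Taking next the coefficient of $z_{1j}$, for $j\in J$, gives
$$g_\mu\operatorname{per}Z[\{2,\dots,r\}\,|\,J\setminus\{j\}]=0.$$
Since $n-e\ge r$, every set of $r-1$ columns outside $C$ has the form $J\setminus\{j\}$. The induction hypothesis for size $(r-1)\times(n-e)$ gives $\deg g-e\ge n-e+1$. ∎

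In the rest of this section and in Sections 4 and 5, $T$ satisfies condition (a) of Theorem 1, and
$$d=k+1 .$$

**Proposition 7.** *If $A$ has at most $k$ nonzero rows, or at most $k$ nonzero columns, then $T(A)^{[d]}=0$.*

*Proof.* We may assume $T\ne0$. Since $T$ is additive, $F$ and $K$ then have the same characteristic, so they embed in a common field $\Omega$.

By symmetry, assume that $A=(a_{ij})$ is supported in the first $k$ rows. For $i\le k$ and $j\le n$, put $c_{ij}=a_{ij}$ if $a_{ij}\ne0$, and $c_{ij}=1$ otherwise. Let $G=\{0,1,-1\}^{k\times n}$ and $A(z)=\sum z_{ij}c_{ij}E_{ij}$. Then $A=A(z)$ for some $z\in G$. By additivity,
$$T(A(z))=\sum z_{ij}T(c_{ij}E_{ij})\qquad(z\in G).$$

Each coefficient of $T(A(z))^{[d]}$ is therefore given on $G$ by a polynomial $\varphi\in K[z]$ of degree at most $d$. Replacing $z_{ij}^3$ by $z_{ij}$, we may assume that all exponents in $\varphi$ are at most $2$. It suffices to show that $\varphi=0$.

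Suppose not, and let $g$ be the top homogeneous part of $\varphi$. For $|J|=k$, put $P_J(z)=\operatorname{per}A(z)[[k]|J]$. If $z\in G$ and $P_J(z)\ne0$, then $A(z)\in\Lambda^k$, so $\varphi(z)=0$. Thus $\varphi P_J$ vanishes on $G$. By (CN), its top homogeneous part $gP_J$ is zero in $\Omega[z]/(z_{ij}^3)$.

The element $g$ is nonzero in this ring. After the substitution $z_{ij}\mapsto z_{ij}/c_{ij}$, Lemma 6 gives $\deg g\ge n+1>d$, a contradiction. ∎

## 4. Preservers respect $d$-fold products

An *$s$-matching* is a set of $s$ matrix positions in distinct rows and distinct columns.

**Lemma 8.** *Let $\Phi:M_{m,n}(F)\to M_{p,q}(K)$ be additive and let $s\ge1$. Suppose that $\Phi(A)^{[s]}=0$ whenever $A$ has fewer than $s$ nonzero rows or fewer than $s$ nonzero columns. Then for every $A=\sum_ea_eE_e$,*
$$\Phi(A)^{[s]}=\sum_{S\text{ an }s\text{-matching}}\ \prod_{e\in S}\Phi(a_eE_e).$$

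*Proof.* By (1), $\Phi(A)^{[s]}$ is the sum of the products $\prod_e\Phi(a_eE_e)^{[\alpha_e]}$ over nonnegative integer vectors $\alpha$ with sum $s$. Let $h_S$ be the sum of the terms for which $\alpha$ has support $S$. Only sets with $|S|\le s$ occur. If $|S|=s$, then $h_S=\prod_{e\in S}\Phi(a_eE_e)$.

Put $A_S=\sum_{e\in S}a_eE_e$. Then $\Phi(A_S)^{[s]}=\sum_{S'\subseteq S}h_{S'}$. If $|S|\le s$ and $S$ is not an $s$-matching, the left side vanishes for $S$ and for all its subsets. Möbius inversion gives $h_S=0$. ∎

**Proposition 9.** *There is an additive map $L$ from the bidegree $(d,d)$ part of $R_{m,n}(F)$ to that of $R_{p,q}(K)$ such that, for all matrices $A,A_1,\dots,A_d$,*
$$T(A_1)\cdots T(A_d)=L(A_1\cdots A_d),\qquad T(A)^{[d]}=L(A^{[d]}).\tag{3}$$

*Proof.* Consider a product
$$\prod_{t=1}^dT(a_tE_{i_tj_t}).\tag{4}$$
If two of the $i_t$ coincide, or two of the $j_t$ coincide, it is zero by (2) and Proposition 7.

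Suppose that the positions form a matching, and put $\Pi=\prod_{t\ge3}T(a_tE_{i_tj_t})$. We claim that whenever $a_1a_2=a_1'a_2'$,
$$T(a_1E_{i_1j_1})\,T(a_2E_{i_2j_2})\,\Pi=T(a_1'E_{i_1j_2})\,T(a_2'E_{i_2j_1})\,\Pi.\tag{5}$$
If some $a_t$ is zero, both sides vanish. Otherwise the matrix
$$A=\sum_{t=1}^da_tE_{i_tj_t}-a_1'E_{i_1j_2}+a_2'E_{i_2j_1}$$
has permanental rank exactly $k$. Indeed, it is supported in a $d\times d$ block of permanent zero, and deleting row $i_1$ and column $j_1$ from the block leaves a nonzero permanent. So $T(A)^{[d]}=0$. By Proposition 7, Lemma 8 applies to $T$ with $s=d$. The support of $A$ contains exactly two $d$-matchings, and the lemma gives (5).

Applying (5) twice, we may replace $(a_1,a_2)$ by $(a_1a_2,1)$ without changing the positions or the value of (4). The same holds for any pair of factors. Since transpositions generate the symmetric group, (4) depends only on $I=\{i_1,\dots,i_d\}$, $J=\{j_1,\dots,j_d\}$ and $a=a_1\cdots a_d$.

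Define $L(ax_Iy_J)$ to be this common value. It is additive in $a$, so $L$ extends additively. The first identity in (3) follows by additivity in each argument. The second follows from Lemma 8. ∎

## 5. Proof of Theorem 1

It remains to prove (a)⇒(c). If $L=0$, then (i) holds by (3). So assume $L\ne0$. In particular, $p,q\ge d$.

Put $b_{ij}=T(E_{ij})$. Let $\mathcal C\subseteq M_{p,q}(K)$ be the space of matrices supported in the corner $[d]^2$, and let $X^\circ\in\mathcal C$ be the corner part of a matrix $X$. For matrices $Z_1,\dots,Z_d$, let $\langle Z_1,\dots,Z_d\rangle$ be the coefficient of $x_{[d]}y_{[d]}$ in $Z_1\cdots Z_d$. It depends only on the corner parts.

Composing $T$ on either side with standard linear bijections affects neither (a) nor (c). Some product (4) is nonzero. After permuting and rescaling rows and columns in the source and target, we may therefore assume that
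$$\langle b_{11},\dots,b_{dd}\rangle=1.$$
Let $\sigma(a)$ be the coefficient of $x_{[d]}y_{[d]}$ in $L(ax_{[d]}y_{[d]})$. Then $\sigma:F\to K$ is additive and $\sigma(1)=1$.

### Step 1. The map $\sigma$ is a field embedding.

For each $e\in[d]^2$, complete $e$ to a $d$-matching $\{e,e_2,\dots,e_d\}\subseteq[d]^2$. Define a $K$-linear functional on $\mathcal C$ by $\phi_e(X)=\langle X,b_{e_2},\dots,b_{e_d}\rangle$. By (3),
$$\phi_e\big(T(aE_f)^\circ\big)=\sigma(a)\delta_{ef}\qquad(e,f\in[d]^2).$$
Hence the $d^2$ matrices $b_f^\circ$ form a basis of $\mathcal C$, with dual basis $(\phi_e)$, and
$$T(aE_f)^\circ=\sigma(a)b_f^\circ\qquad(f\in[d]^2).\tag{6}$$
Consequently
$$\sigma(aa')=\langle T(aE_{11}),T(a'E_{22}),b_{33},\dots,b_{dd}\rangle=\sigma(a)\sigma(a').$$

### Step 2. The map $T$ sends the corner into the corner.

For $a\in F$, define a $K$-linear map $\Psi_a:\mathcal C\to M_{p,q}(K)$ by $\Psi_a(b_e^\circ)=T(aE_e)$ for $e\in[d]^2$. Put $\Psi=\Psi_1$, so that $\Psi(X)^\circ=X$. For $Z_1,\dots,Z_d\in\mathcal C$,
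$$\Psi_a(Z_1)\Psi(Z_2)\cdots\Psi(Z_d)=\langle Z_1,\dots,Z_d\rangle\,L(ax_{[d]}y_{[d]}).\tag{7}$$
Indeed, both sides are $K$-multilinear, and by (3) they agree on the basis $(b_e^\circ)$.

We first show that $\psi_{ij}:=\Psi(E_{ij})$ equals $x_iy_j$. By (7), a product of $d$ of the $\psi_{ij}$ vanishes unless their positions form a matching, and it has the same value for all matchings.

Fix $i\le d$. List the other elements of $[d]$ as $h,i_3,\dots,i_d$. For a $(d-2)$-set $J=\{j_3<\dots<j_d\}\subseteq[d]$, put $\Pi_J=\prod_{t\ge3}\psi_{i_tj_t}$.

Fix a row $r>d$. Let $v_j$ be the linear form in $y_1,\dots,y_d$ given by the first $d$ entries of row $r$ of $\psi_{ij}$. In the next two computations, set $y_c=0$ for all $c>d$.

- Take the coefficient of $x_rx_{[d]\setminus\{h\}}$ in $\psi_{ij}\psi_{il}\Pi_J=0$. The variable $x_{i_t}$ can come only from $\psi_{i_tj_t}$, so we obtain $(v_jy_l+v_ly_j)y_J=0$. This holds for all $J$, so $v_jy_l+v_ly_j=0$ for all $j,l\le d$. Taking $j=l$ gives $v_j=\gamma_jy_j$ with $\gamma_j\in K$. Taking $j\ne l$ gives $\gamma_j+\gamma_l=0$.
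- Let $j\ne l$ and $J=[d]\setminus\{j,l\}$. The coefficient of $x_rx_{[d]\setminus\{i\}}$ in $\psi_{ij}\psi_{hl}\Pi_J=\psi_{il}\psi_{hj}\Pi_J$ gives $v_jy_ly_J=v_ly_jy_J$. Thus $\gamma_j=\gamma_l$.

Hence all $v_j$ vanish. The same argument applies with rows and columns interchanged. Therefore $\psi_{ij}=x_iy_j+w_{ij}$, where $w_{ij}$ involves only variables of index greater than $d$.

Choose $J$ with $j\notin J$. In $\psi_{ij}^2\Pi_J=0$, the terms divisible by $x_{[d]\setminus\{h\}}$ sum to $2w_{ij}x_{[d]\setminus\{h\}}y_jy_J$. So $w_{ij}=0$, and $\Psi$ is the inclusion map.

Now (7) gives $\Psi_a(E_{ij})x_Iy_J=0$ for all $(d-1)$-sets $I,J\subseteq[d]$ with $i\in I$ or $j\in J$. Let $(r,c)$ be a position outside the corner. If $r>d$, choose $I\ni i$ and $J\not\ni c$. If $c>d$, choose $J\ni j$ and $I\not\ni r$. In either case we find that the $(r,c)$ entry of $\Psi_a(E_{ij})$ is zero. Thus $\Psi_a(\mathcal C)\subseteq\mathcal C$.

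Together with (6), this shows that the $b_e$ with $e\in[d]^2$ form a basis of $\mathcal C$, and that $T(aE_e)=\sigma(a)b_e$ for these $e$.

### Step 3. Semilinearity and quadratic relations.

Let $e$ be any position, and let $e_2,\dots,e_d\in[d]^2$. By (3) and Step 2,
$$T(aE_e)\,b_{e_2}\cdots b_{e_d}=b_e\,T(aE_{e_2})\,b_{e_3}\cdots b_{e_d}=\sigma(a)\,b_eb_{e_2}\cdots b_{e_d}.$$
The products $b_{e_2}\cdots b_{e_d}$ span the same space as the $x_Iy_J$ with $I,J\subseteq[d]$ of size $d-1$. Lemma 4 gives $T(aE_e)=\sigma(a)b_e$. Hence
$$T(A)=\sum_{i,j}\sigma(a_{ij})b_{ij}.\tag{8}$$
Similarly, for all $i,h\in[m]$ and $j,l\in[n]$,
$$b_{ij}b_{il}=0,\qquad b_{ij}b_{hj}=0,\qquad b_{ij}b_{hl}=b_{il}b_{hj}.\tag{9}$$
Indeed, the $E_{ij}$ satisfy these relations. By (3), the relations (9) hold after multiplication by any $d-2$ of the $b_e$ with $e\in[d]^2$. Lemma 4 cancels these factors.

### Step 4. Reduction to $b_{ij}=x_iy_j$ for $i,j\le d$.

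Permutations, nonzero rescalings and transposition of the target preserve (8) and (9). So does transposition of the source.

*Case $d\ge3$.* Consider the $2d$ distinct $d$-dimensional spaces
$$\operatorname{span}(b_{i1},\dots,b_{id}),\qquad\operatorname{span}(b_{1j},\dots,b_{dj})\qquad(i,j\le d).$$
By (9) and Lemma 5(c), they are the $2d$ rows and columns of $\mathcal C$. We now argue as in [GS]. Spaces of the first kind meet each other trivially, so they are all rows or all columns. After a possible transposition and permutations, $b_{ij}=c_{ij}x_iy_j$ with $c_{ij}\ne0$. By (9), the matrix $(c_{ij})$ has ordinary rank one. Rescaling rows and columns makes every $c_{ij}$ equal to $1$.

*Case $d=2$, with some $b_{ij}\notin\mathcal C$.* Suppose first that $b_{ij}\in\mathcal C$ whenever $i\le2$ or $j\le2$. For the other positions, the relations $b_{ij}b_{hl}=b_{il}b_{hj}$ with $h,l\le2$ give $(b_{ij}-b_{ij}^\circ)\mathcal C=0$. Lemma 4 then puts every $b_{ij}$ in $\mathcal C$, a contradiction. After transposing the source if necessary, there is therefore an $i>2$ such that $b_{i1},b_{i2}$ are not both in $\mathcal C$.

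For $j\le2$, the relation $b_{ij}b_{1j}=0$ shows that $b_{ij}$ has no nonzero entry with both indices greater than $2$. After transposing the target if necessary, there is an $r>2$ such that the $r$-th rows $v_1,v_2\in\operatorname{span}(y_1,y_2)$ of $b_{i1},b_{i2}$ are not both zero. The coefficients of $x_r$ in (9) give
$$v_1b_{h1}=0,\qquad v_2b_{h2}=0,\qquad v_1b_{h2}=v_2b_{h1}\qquad(h=1,2).\tag{10}$$
If one $v_j$ were zero, the other would annihilate $\mathcal C$ and be zero too. So both are nonzero.

For $v=\alpha y_1+\beta y_2\ne0$, the annihilator of $v$ in $\operatorname{span}(y_1,y_2)$ is spanned by $\bar v=\alpha y_1-\beta y_2$. By (10), $b_{hj}=u_{hj}\bar v_j$ with $u_{hj}\in\operatorname{span}(x_1,x_2)$, for $h,j\le2$. These four matrices span $\mathcal C$, so $\bar v_1,\bar v_2$ are independent. Hence $v_1\bar v_2=-v_2\bar v_1\ne0$, and (10) gives $u_{h2}=-u_{h1}$.

Thus $b_{hj}=u_hw_j$, where $(u_1,u_2)$ and $(w_1,w_2)$ are bases of $\operatorname{span}(x_1,x_2)$ and $\operatorname{span}(y_1,y_2)$. By (9), $u_h^2w_jw_l=0$ for all $j,l\le2$, so $u_h^2=0$. Likewise $w_j^2=0$. A linear form of square zero is a multiple of a variable. Permutations and rescalings now give $b_{hj}=x_hy_j$.

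*Case $d=2$, with every $b_{ij}\in\mathcal C$.* Regard $T$ as a map into $\mathcal C=M_2(K)$. Define a linear automorphism $O$ of $\mathcal C$ by $O(E_e)=b_e$ for $e\in[2]^2$. By (3) and bilinearity, $\langle O(X),O(Y)\rangle=\langle X,Y\rangle$. Since $\langle X,X\rangle=2\operatorname{per}X$, the map $O$ preserves the permanent.

On $\mathcal C$ we have $XY=\langle X,Y\rangle x_1x_2y_1y_2$. So $T'=O^{-1}\circ T$ again satisfies (8) and (9), and $T'(E_{ij})=x_iy_j$ for $i,j\le2$. In this case replace $T$ by $T'$. Showing that $T'$ is monomial will give alternative (iii).

### Step 5. The map $T$ is monomial.

We now have $b_{ij}=x_iy_j$ for $i,j\le2$. We use (9) and the case $d=2$ of Lemma 4.

Let $i\in[m]$ and $j\le2$. Since $b_{ij}x_hy_j=0$ for $h=1,2$, we have $b_{ij}y_j=0$. So $b_{ij}=u_{ij}y_j$ for a linear form $u_{ij}$ in the $x$-variables. The relation $b_{i1}b_{h2}=b_{i2}b_{h1}$ gives $(u_{i1}-u_{i2})y_1y_2x_h=0$ for $h=1,2$. Hence $u_{i1}=u_{i2}=:u_i$. By symmetry, there are linear forms $v_j$ in the $y$-variables such that $b_{hj}=x_hv_j$ for $h\le2$ and $j\in[n]$.

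For arbitrary $i,j$ and for $h,l\le2$,
$$b_{ij}x_hy_l=b_{il}b_{hj}=u_iv_jx_hy_l.$$
Therefore $b_{ij}=u_iv_j$. Finally, $u_i^2y_1y_2=b_{i1}b_{i2}=0$, so $u_i^2=0$. Likewise $v_j^2=0$. Each $u_i$ and each $v_j$ is thus a possibly zero multiple of a variable.

By (8), $T(A)=PA^\sigma Q^\top$, where the columns of $P$ and $Q$ are the coefficient vectors of the $u_i$ and the $v_j$. These matrices are column-sparse. This proves Theorem 1. ∎

## 6. Preservers of exact rank

To exclude alternative (i), we need two results on linear spaces of matrices. The first adapts Flanders' argument for ordinary rank [F].

**Proposition 10.** *Let $|F|>k\ge1$, and let $W\subseteq M_{p,q}(F)$ be a subspace contained in $\Lambda^{\le k}$. Then $W$ has a subspace $W'\subseteq\Lambda^{\le k-1}$ of codimension at most $\max(p,q,2k-1)$ in $W$.*

*Proof.* Assume $W\ne0$, and let $X,Y\in W$. Since $Y^{[k+1]}=0$, formula (1) expresses $(X+tY)^{[k+1]}$ as a polynomial in $t$ of degree at most $k$. It vanishes on $F$, so all its coefficients vanish. In particular,
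$$X^{[k]}Y=0\qquad(X,Y\in W).\tag{11}$$

Suppose that, for some $i$, the space $U$ of $i$-th rows of elements of $W$ has dimension greater than $k$. Let $W'$ consist of the elements of $W$ with zero $i$-th row. Its codimension is at most $q$. For $X\in W'$, the element $X^{[k]}$ does not involve $x_i$. The terms of (11) divisible by $x_i$ therefore give $X^{[k]}U=0$. Applying Lemma 5(b) to the coefficient of each $x_I$ gives $X^{[k]}=0$. The same argument applies to columns, with codimension at most $p$.

In the remaining case, the projection of $W$ onto each row and each column has dimension at most $k$. Choose $Y\in W$ and $(i,j)$ with $Y_{ij}\ne0$. Let $W'$ consist of the elements of $W$ whose $i$-th row and $j$-th column are zero.

The entries of row $i$ and those of column $j$ span two spaces of functionals on $W$. Each has dimension at most $k$, and both contain the nonzero functional $X\mapsto X_{ij}$. So $W'$ has codimension at most $2k-1$. For $X\in W'$, the element $X^{[k]}$ involves neither $x_i$ nor $y_j$. The terms of (11) divisible by $x_iy_j$ give $Y_{ij}x_iy_jX^{[k]}=0$. Hence $X^{[k]}=0$. ∎

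The next proof uses (CN) together with a triangular choice of matrices, an idea taken from [GMS].

**Proposition 11.** *Let $2\le k<\min(m,n)$. Every subspace $N\subseteq M_{m,n}(F)$ of codimension at most $2n-3$ contains a matrix of permanental rank exactly $k$.*

*Proof.* Call a row *good* if $N$ contains a nonzero matrix supported in that row. Since $m\ge k+1$, after permuting rows we are in one of two cases:

- **Case A:** rows $1,\dots,k$ are good.
- **Case B:** neither row $1$ nor row $2$ is good.

Let $N_i$ be the space of matrices in $N$ supported in the first $i$ rows. Let $U_i$ be the space of their $i$-th rows, and put $\delta_i=n-\dim U_i$. Since $\dim N_k=\sum_{i\le k}\dim U_i$, we have
$$\delta_1+\dots+\delta_k\le2n-3.$$

In Case A, every $\delta_i$ with $i\le k$ is at most $n-1$. Put $s=0$, $g=1$ and $A_0=0$.

In Case B, $\delta_1=n$, so $\delta_2+\dots+\delta_k\le n-3$. In particular $\dim U_2\ge3$. Choose $A_0\in N_2$ whose second row has at least three nonzero entries. Its first row is nonzero, because row $2$ is not good. By Lemma 5(a), the product $g$ of these two rows is nonzero. Put $s=2$.

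List $s+1,\dots,k$ as $i_1,\dots,i_{k-s}$ so that $\delta_{i_1}\ge\delta_{i_2}\ge\cdots$. We claim that $\dim U_{i_a}\ge s+a$ for every $a$. If this fails for some $a$, then $\delta_{i_a}\ge n-s-a+1$, and so
$$\delta_{s+1}+\dots+\delta_k\ge a(n-s-a+1).$$
In Case A, the value $a=1$ is excluded by $\delta_i\le n-1$. For $2\le a\le n-1$, the right side is at least $2n-2$, which is too large. In Case B we have $1\le a\le n-3$, so the right side is at least $n-2$, again too large. This proves the claim.

By repeated use of Lemma 5(b), there are $u_i\in U_i$ with $gu_{s+1}\cdots u_k\ne0$. For $s<i\le k$, choose a matrix $A_i\in N_i$ with $i$-th row $u_i$. Put
$$A(t)=t_0A_0+\sum_{i=s+1}^kt_iA_i.$$
The product of the first $k$ rows of $A(t)$ is $\sum_{|J|=k}\operatorname{per}A(t)[[k]|J]\,y_J$.

Consider the coefficient of $t_0^st_{s+1}\cdots t_k$ in this product. For $i>s$, row $i$ involves only $t_i,\dots,t_k$. So row $k$ must supply $t_k$, then row $k-1$ must supply $t_{k-1}$, and so on down to row $s+1$. The first $s$ rows must supply $t_0$. The coefficient is therefore $gu_{s+1}\cdots u_k\ne0$.

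Thus this monomial occurs in one of the degree-$k$ forms $\operatorname{per}A(t)[[k]|J]$. By (CN), that form is nonzero at some point with coordinates in $F$. The corresponding matrix $A(t)\in N$ is supported in $k$ rows, so its permanental rank is exactly $k$. ∎

**Proof of Theorem 2.** (a) By Theorem 1, $T$ is monomial. If the columns of the column-sparse matrix $P$ are dependent, then some column $i$ is zero, or two columns $i,i'$ are proportional. Let $A$ be the sum of the matrix units of a $k$-matching that uses row $i$, and also row $i'$ in the second case. Then $A\in\Lambda^k$, but $PA^\sigma Q^\top$ has at most $k-1$ nonzero rows. This is a contradiction. The same argument applies to $Q$, so $T$ is standard.

(b) After transposing the source if necessary, assume $m\le n$. By (a), it suffices to exclude the possibility that the image $W$ of $T$ lies in $\Lambda^{\le k}$. If it does, take $W'$ from Proposition 10. The subspace $T^{-1}(W')$ has codimension at most
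$$\max(p,q,2k-1)\le2n-3.$$
By Proposition 11, it contains some $A\in\Lambda^k$. Then $T(A)\in W'\subseteq\Lambda^{\le k-1}$, a contradiction. ∎

**Proof of Corollary 3.** *Part 1.* Surjectivity excludes (i) because $k<n$, and excludes (iii) because $n\ge3$. In (ii), it forces $P$ and $Q$ to be invertible.

*Part 2.* Suppose that the image of $T$ lies in $\Lambda^{\le k}$. Then $f(A)=T(A)^{[k]}$ is nonzero exactly when $A\in\Lambda^k$. So Lemma 8 applies with $s=k$. For $A=E_{11}+\dots+E_{kk}$ and $E=E_{k+1,k+1}$, it gives
$$f(A+E)+f(A-E)=2f(A).$$
The left side is zero and the right side is not. Thus the image does not lie in $\Lambda^{\le k}$. For $k\ge2$, Theorem 2(a) finishes the proof.

For $k=1$, Theorem 1 provides a monomial map that preserves $\Lambda^1$ in both directions, namely $T$ in (ii) or $T'$ in (iii). This map kills no matrix unit, so $P$ and $Q$ have no zero columns. If two columns $i,i'$ of $P$ were proportional, at least one of the matrices $E_{i1}\pm E_{i'2}\in\Lambda^2$ would be sent into $\Lambda^1$. The same reasoning applies to $Q$, so the map is standard. This also excludes (iii), since there is no standard map $M_n(F)\to M_2(F)$ for $n\ge3$.

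*Part 3.* This is Theorem 2(b), since $n\le2n-3$. ∎

## 7. The hypotheses of Theorem 2(b)

**The condition $k\ge2$ is necessary.** Let $n\ge3$ be odd. Let $T(A)\in M_n(F)$ be supported in the first row, with $c$-th entry $\sum_{i+j\equiv c\pmod n}a_{ij}$. As in the proof of Lemma 5(c), a matrix in $\Lambda^1$ lies in a row, lies in a column, or has a full $2\times2$ block as its support.

In the first two cases $T(A)\ne0$. In the third, let the block have rows $i,i'$ and columns $j,j'$. Then $T(A)=0$ would require $i+j\equiv i'+j'$ and $i+j'\equiv i'+j$. These give $2(i-i')\equiv0\pmod n$, which is impossible. Thus $T$ is a singular linear map with $T(\Lambda^1)\subseteq\Lambda^1$.

**Linearity is necessary.** Choose an additive injection $\psi:M_n(\mathbb R)\to\mathbb R$. The map $A\mapsto\psi(A)(E_{11}+\dots+E_{kk})$ sends every nonzero matrix into $\Lambda^k$.

**A bound on the target size is necessary.** Let $m=k+1$, and let $v(A)\in F^{2n}$ be the concatenation of the first two rows of $A$. Then $v(A)\ne0$ for $A\in\Lambda^k$. Let $T(A)$ be the $k\times(2n+k-1)$ matrix whose rows are the $k$ successive shifts of $v(A)$, padded with zeros.

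If $v(A)\ne0$, then $T(A)$ contains a triangular $k\times k$ submatrix with nonzero diagonal. So $T$ is linear and nonstandard, and $T(\Lambda^k)\subseteq\Lambda^k$. Taking $k=2$ shows that the bound $2\max(m,n)-3$ cannot be raised to $2\max(m,n)+1$.

## References

[A] N. Alon, Combinatorial Nullstellensatz, *Combin. Probab. Comput.* 8 (1999), 7–29.

[B] L. B. Beasley, Linear operators on matrices: the invariance of rank-$k$ matrices, *Linear Algebra Appl.* 107 (1988), 161–167.

[F] H. Flanders, On spaces of linear transformations with bounded rank, *J. London Math. Soc.* 37 (1962), 10–16.

[GKO] A. Guterman, B. Kuzma, L. Ovchinnikov, Additive preservers of permanent rank, arXiv:2607.28664 (2026).

[GMS] A. Guterman, R. Meshulam, I. Spiridonov, Maximal generalized rank in graphical matrix spaces, *Israel J. Math.* 256 (2023); arXiv:2212.11193.

[GS] A. E. Guterman, I. A. Spiridonov, On linear preservers of permanental rank, *Linear Algebra Appl.* 680 (2024), 325–340; arXiv:2308.14526.

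[L] R. Loewy, Linear mappings which are rank-$k$ nonincreasing, *Linear Multilinear Algebra* 34 (1993), 21–32.

[Y] Y. Yu, The permanent rank of a matrix, *J. Combin. Theory Ser. A* 85 (1999), 237–242.
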